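\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\ordp}{\operatorname{ord}_p}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sX}{\mathscr{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{glh}{Generalized Lindel\"of Hypothesis (GLH)}

\title[The one-swap terms for primitive Dirichlet $L$-functions]{The one-swap terms for primitive Dirichlet $L$-functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

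\begin{abstract}
We consider Dirichlet polynomials of length $X$ that approximate a product of arbitrarily many Dirichlet $L$-functions, and their twisted mean values over the even primitive characters of conductor about $Q$. For $Q<X<Q^2$, Baluyot and Turnage-Butterbaugh showed under the Generalized Lindel\"of Hypothesis that these mean values are given by the zero- and one-swap terms of the recipe of Conrey, Farmer, Keating, Rubinstein, and Snaith. We give a short, self-contained proof of their theorem. It uses no large sieve inequality, and it identifies the one-swap terms by summing a geometric series. It also removes one of their two error terms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Historical background and motivation}

The $2k$th moment of the Riemann zeta-function on the critical line was evaluated for $k=1$ by Hardy and Littlewood \cite{HL} and for $k=2$ by Ingham \cite{Ingham}. For general $k$, Keating and Snaith \cite{KS} predicted the leading term using random matrix theory. Conrey, Farmer, Keating, Rubinstein, and Snaith \cite{CFKRS} then gave a ``recipe'' that predicts the full main term of the integral moments in many families of $L$-functions. In a unitary family, the moment depends on two multisets $A$ and $B$ of small shifts, and the prediction is a sum over the ways of exchanging elements of $A$ with the negatives of elements of $B$. A term in which $\ell$ elements are exchanged is called an $\ell$-swap term. The zero-swap term is the contribution of the diagonal.

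Conrey and Keating proposed that the swap terms appear one after another when the $L$-functions are replaced by longer and longer Dirichlet polynomials. In \cite{CK3} they derived the one-swap terms for $\zeta(s)$ heuristically from correlations of divisor functions, and Hamieh and Ng \cite{HN} made the derivation rigorous under an additive divisor conjecture. Conrey and Fazzari \cite{CF} studied the corresponding problem for modular forms.

For Dirichlet $L$-functions, an average over the modulus can take the place of a divisor conjecture. The tool for this is the asymptotic large sieve of Conrey, Iwaniec, and Soundararajan \cite{ALS}. Its central step is to replace a large divisor of $m\pm n$ by the complementary divisor, a device that Hooley \cite{Hooley} had used for the Barban--Davenport--Halberstam theorem. The method has been applied to the sixth moment \cite{CIS6,CLMR}, the eighth moment \cite{CL}, and the twisted second moment \cite{CIS}. Conrey, Kwan, Lin, and Turnage-Butterbaugh \cite{CKLT} have recently refined it for twists of cusp forms on $\mathrm{PGL}(2)$ and $\mathrm{PGL}(3)$.

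Building on \cite{CIS}, Baluyot and Turnage-Butterbaugh \cite{BTB} obtained the one-swap terms for every twisted even moment of this family, assuming the Generalized Lindel\"of Hypothesis. Theirs is the only proof of this result that we know of. Most of its length is spent on recognizing the one-swap terms and on preparing an error term for the hybrid large sieve. The purpose of this article is to show that both tasks can be made short.

\section{Main result}

We keep the notation of \cite{BTB} as far as possible. For a finite multiset $E$ of complex numbers, define $\tau_E$ by
\[
\sum_{m=1}^\infty \frac{\tau_E(m)}{m^s}=\prod_{\xi\in E}\zeta(s+\xi),
\]
and let $E_s=\{\xi+s:\xi\in E\}$. Fix smooth nonnegative functions $W$ and $V$, compactly supported in $(0,\infty)$ and $[0,\infty)$ respectively, with $V(0)>0$. The twisted moment is
\[
\mathcal S(h,k):=\sum_{q=1}^\infty W\Big(\frac qQ\Big)\sideset{}{^\flat}\sum_{\chi\bmod q}\chi(h)\overline\chi(k)
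\sum_{m=1}^\infty\frac{\tau_A(m)\chi(m)}{\sqrt m}V\Big(\frac mX\Big)
\sum_{n=1}^\infty\frac{\tau_B(n)\overline\chi(n)}{\sqrt n}V\Big(\frac nX\Big),
\]
where $\flat$ restricts the sum to even primitive characters. Let $\phi^\flat(q)$ be the number of these characters.

The recipe expresses $\mathcal S(h,k)$ through the sums
\[
Y_q(E,F):=\sum_{\substack{mh=nk\\ (mn,q)=1}}\frac{\tau_E(m)\tau_F(n)}{\sqrt{mn}},\qquad (q,hk)=1,
\]
which converge when all elements of $E$ and $F$ have positive real part. When the real parts are small and of either sign, $Y_q(E,F)$ denotes the meromorphic continuation
\begin{equation}\label{eq:Y}
Y_q(E,F)=\prod_{\xi\in E,\,\xi'\in F}\zeta(1+\xi+\xi')\ \prod_p\bigg\{y_p\prod_{\xi\in E,\,\xi'\in F}\big(1-p^{-1-\xi-\xi'}\big)\bigg\}.
\end{equation}
Here $y_p=1$ if $p\mid q$. If $p\nmid q$, then, with $h_p=\ordp h$ and $k_p=\ordp k$,
\begin{equation}\label{eq:yp}
y_p=\sum_{\substack{m,n\ge0\\ m+h_p=n+k_p}}\frac{\tau_E(p^m)\tau_F(p^n)}{p^{(m+n)/2}}.
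\end{equation}
Write $\widetilde f(s)=\int_0^\infty f(x)x^{s-1}\,dx$ and $\sX(s)=\pi^{s-\frac12}\Gamma(\frac{1-s}2)/\Gamma(\frac s2)$. Whenever $\alpha\in A$ and $\beta\in B$ have been chosen, put $A'=A\smallsetminus\{\alpha\}$ and $B'=B\smallsetminus\{\beta\}$. The zero- and one-swap terms are
\begin{align*}
\cI_0(h,k)&:=\sum_{(q,hk)=1}W\Big(\frac qQ\Big)\frac{\phi^\flat(q)}{(2\pi i)^2}\int_{(\varepsilon)}\int_{(\varepsilon)}X^{s_1+s_2}\widetilde V(s_1)\widetilde V(s_2)\,Y_q(A_{s_1},B_{s_2})\,ds_2\,ds_1,\\
\cI_1(h,k)&:=\sum_{(q,hk)=1}W\Big(\frac qQ\Big)\frac{\phi^\flat(q)}{(2\pi i)^2}\int_{(\varepsilon)}\int_{(\varepsilon)}X^{s_1+s_2}\widetilde V(s_1)\widetilde V(s_2)\\
&\qquad\times\sum_{\substack{\alpha\in A\\ \beta\in B}}\frac{\sX(\frac12+\alpha+s_1)\sX(\frac12+\beta+s_2)}{q^{\alpha+\beta+s_1+s_2}}\\
&\qquad\times Y_q\big(A'_{s_1}\cup\{-\beta-s_2\},\,B'_{s_2}\cup\{-\alpha-s_1\}\big)\,ds_2\,ds_1,
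\end{align*}
where $\varepsilon>0$ is small and fixed. If $A$ or $B$ has a repeated element, then $\cI_1(h,k)$ is defined by continuity in the shifts (see Section~\ref{sec:finish}).

\begin{glh}
For every $\epsilon>0$ we have $\zeta(\frac12+it)\ll_\epsilon(1+|t|)^\epsilon$ and $L(\frac12+it,\psi)\ll_\epsilon(r(1+|t|))^\epsilon$, uniformly for real $t$ and non-principal characters $\psi$ modulo $r$.
\end{glh}

\begin{theorem}\label{thm:main}
Assume GLH. Let $Q$ be large, let $X=Q^\eta$ with $1<\eta<2$, and let $A$ and $B$ be finite multisets of complex numbers $\ll1/\log Q$. Define $\mathcal E(h,k)$ by
\[
\mathcal S(h,k)=\cI_0(h,k)+\cI_1(h,k)+\mathcal E(h,k).
\]
Then, for every $\epsilon>0$,
\begin{equation}\label{eq:main}
\sum_{h,k\le Q^\vartheta}\frac{\lambda_h\overline{\lambda_k}}{\sqrt{hk}}\,\mathcal E(h,k)\ll_{\epsilon,|A|,|B|,V,W}Q^{1+\frac\vartheta2+\frac\eta2+\epsilon},
\end{equation}
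uniformly for $0<\vartheta<2-\eta$ and for complex numbers $\lambda_h$ satisfying $\lambda_h\ll_\varepsilon h^\varepsilon$ for all $\varepsilon>0$.
\end{theorem}

Theorem~\ref{thm:main} contains the main theorem of \cite{BTB} (Theorem~2.2 there), in which the right-hand side of \eqref{eq:main} has the additional term $Q^{\frac52-\frac\eta2+\vartheta+\epsilon}$.

The framework of our proof is that of \cite{ALS,CIS}, as it is in \cite{BTB}. From these papers we take the splitting of the M\"obius variable at a parameter $C$, the switch to the complementary modulus, the Euler product \eqref{eq:rho}, and the cancellation between two contributions of principal characters. Like \cite{BTB}, we treat coinciding shifts by the maximum modulus principle. We prove everything that we use from this framework. The simplification comes from three changes.

\begin{enumerate}
\item \emph{Variables are separated once.} Lemma~\ref{lem:sep} follows from the addition formula for the cosine, and it serves for the main term and the error term alike. Its kernel is essentially that of \cite[Proposition~2]{CIS}, but on a bent contour the integral converges absolutely. No auxiliary smoothing is needed, and the diagonal does not have to be removed and restored.
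\item \emph{Integrands are matched, not residues.} In \cite[Section~9]{BTB}, the prediction and the off-diagonal main term are each reduced to five pieces. These are compared by means of three convergence lemmas and three identities for $\tau_E$, one of which comes from \cite{CK3}. We write both terms as the same double integral. One convergence lemma covers every Euler product that occurs, and the arithmetic identity is the geometric sum \eqref{eq:telescope}.
\item \emph{Orthogonality to one modulus is enough.} Since $X>Q$, the twist is no longer than the range of the complementary modulus. For this reason, one elementary estimate (Lemma~\ref{lem:GLH}) replaces the large sieve, the hybrid large sieve, and the dyadic analysis of \cite[Sections~7 and~10 and Appendix~A]{BTB}.
\end{enumerate}

\medskip
\noindent{\bf Remarks}
\begin{itemize}
\item The bound \eqref{eq:main} saves a power of $Q$ over the size $Q^2$ of the family whenever $\eta+\vartheta<2$. The bound of \cite{BTB} does so only if, in addition, $\vartheta<(\eta-1)/2$. The extra term there comes from moving contours past the poles of $\widetilde V$, which we never cross.
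\item GLH is used twice: for non-principal characters in Lemma~\ref{lem:GLH}, and for $\zeta(s)$ in Proposition~\ref{prop:principal}. Otherwise we rely only on textbook facts, such as Mellin inversion, Stirling's formula, the functional equation of $\zeta(s)$, and the Phragm\'en--Lindel\"of principle.
\end{itemize}

\medskip
\noindent\emph{Outline of the article.} Section~\ref{sec:notation} fixes conventions and proves two general lemmas. Section~\ref{sec:recipe} puts $\cI_1(h,k)$ into the form in which we shall meet it. In Section~\ref{sec:setup} we split the moment into three parts, which are treated in Sections~\ref{sec:D}--\ref{sec:Ur}. Section~\ref{sec:finish} collects the estimates.

\section{Notation, conventions, and preliminary lemmas}\label{sec:notation}

Fix a small $\delta$ with $0<\delta<1/100$. From now on, $\varepsilon$ stands for $\delta$ times a positive absolute constant that may differ at each occurrence. Implied constants may depend on $\delta$, $|A|$, $|B|$, $V$, $W$, and the constants in the hypotheses of Theorem~\ref{thm:main}. We take $Q$ so large that all shifts have modulus less than $\delta/2$. Then $\tau_A(m),\tau_B(m)\ll m^\delta$. By Cauchy's theorem, we may take the lines of integration in $\cI_0$ and $\cI_1$ to be $\re s_1=\re s_2=3\delta$.

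Let $C_0>0$ be a constant such that the shifts in Theorem~\ref{thm:main} have modulus at most $C_0/\log Q$. Until Section~\ref{sec:finish}, we work instead with $A=\{\alpha_1,\alpha_2,\dots\}$ and $B=\{\beta_1,\beta_2,\dots\}$ satisfying
\begin{equation}\label{eq:torus}
|\alpha_\nu|=\frac{\nu C_0}{\log Q}\quad(1\le\nu\le|A|),\qquad |\beta_\nu|=\frac{\nu C_0}{\log Q}\quad(1\le\nu\le|B|).
\end{equation}
Then neither multiset has a repeated element, and
\begin{equation}\label{eq:Xi}
\Xi_{\alpha,\beta}:=\prod_{\alpha'\in A'}\zeta(1+\alpha'-\alpha)\prod_{\beta'\in B'}\zeta(1+\beta'-\beta)\ll Q^\varepsilon .
\end{equation}

Put
\[
H=Q^\vartheta,\qquad N=XH,\qquad C=Q/\sqrt N .
\]
Our goal is an error term $O(Q^{1+\varepsilon}\sqrt N)$. Since $H<Q<X$ and $N<Q^2$, we have $C>1$ and
\begin{equation}\label{eq:sizes}
QH\le Q^{3/2}H^{1/2}\le Q\sqrt N=CN=Q^2/C .
\end{equation}
We always have $h,k\le H$, and we write $h_0=h/(h,k)$, $k_0=k/(h,k)$, and
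\[
\langle F\rangle:=\sum_{h,k\le H}\frac{\lambda_h\overline{\lambda_k}}{\sqrt{hk}}F(h,k).
\]
Summing over $(h,k)$, $h_0$, and $k_0$ separately gives
\begin{equation}\label{eq:avg}
\begin{gathered}
\big\langle O(1)\big\rangle\ll Q^\varepsilon H,\qquad
\big\langle O(h_0^{-1/2}+k_0^{-1/2})\big\rangle\ll Q^\varepsilon H^{1/2},\\
\big\langle O((h_0k_0)^{-1/2})\big\rangle\ll Q^\varepsilon .
\end{gathered}
\end{equation}

The symbol $\ind{P}$ is $1$ if the statement $P$ holds and $0$ otherwise, and $\psi_0$ denotes a principal character. Let $\phi^*=\mu*\phi$, so that $\phi^*(p)=p-2$ and $\phi^*(p^l)=p^{l-2}(p-1)^2$ for $l\ge2$. There are $\phi(d)/2$ even characters modulo $d$ when $d>2$, so M\"obius inversion gives
\begin{equation}\label{eq:phiflat}
2\phi^\flat(q)=\phi^*(q)+O(1).
\end{equation}
The transform $\widetilde W$ is entire and $\widetilde V$ is holomorphic for $\re s>0$. Both decay rapidly, that is, faster than any power of $|s|$, in closed vertical strips of these domains. By the Phragm\'en--Lindel\"of principle, the bounds of GLH hold throughout $\re s\ge\frac12$, away from the pole of $\zeta$. We also recall that $\zeta(1-s)=\sX(1-s)\zeta(s)$ and $\sX(s)\sX(1-s)=1$.

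\emph{Whenever the variables $z_1$ and $z_2$ are present, $z$ stands for $z_1+z_2$.}

\subsection{Separation of variables}
Put
\[
\gamma_+(z)=2(2\pi)^{-z}\Gamma(z)\cos\frac{\pi z}2=\sX(1-z),\qquad
\gamma_-(z)=2(2\pi)^{-z}\Gamma(z)\sin\frac{\pi z}2 .
\]
For $b>0$, let $\cC_b$ be the polygonal path through $-b-i\infty$, $-b-i$, $\delta$, $-b+i$, $-b+i\infty$. All poles of $\gamma_\pm$ lie to its left, and Stirling's formula gives $\gamma_\pm(z)\ll(1+|z|)^{-\frac12-b}$ on it. We abbreviate $\cC_\delta$ to $\cC$; thus $|\re z|\le\delta$ on $\cC$. The function $(1+|z|)^{\delta/2}\gamma_\pm(z)$ is square-integrable on $\cC$, so the inequality $2xy\le x^2+y^2$ gives
\begin{equation}\label{eq:L1}
\int_{\cC}\int_{\cC}\frac{|\gamma_\pm(z_1)\gamma_\pm(z_2)|}{1+|z_1+z_2|^2}\,(1+|z_1|)^{\delta/2}(1+|z_2|)^{\delta/2}\,|dz_2\,dz_1|\ll1 .
\end{equation}

\begin{lemma}\label{lem:sep}
Let $F$ be holomorphic for $\re z<1$ and rapidly decaying in closed vertical strips of this half-plane. Then the function
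\[
\Psi(x)=\frac1{2\pi i}\int_{\cC}F(z)\sX(1-z)|x|^{-z}\,dz\qquad(x\ne0)
\]
extends continuously to $\mathbb R$, and for all $x,y>0$ we have
\[
\Psi(x-y)\pm\Psi(x+y)=\frac1{(2\pi i)^2}\int_{\cC}\int_{\cC}F(z_1+z_2)\gamma_\pm(z_1)\gamma_\pm(z_2)x^{-z_1}y^{-z_2}\,dz_2\,dz_1 .
\]
\end{lemma}

\begin{proof}
The formula $e^{-t}=\frac1{2\pi i}\int_{\cC_1}\Gamma(z)t^{-z}dz$ holds for $\re t>0$, and by dominated convergence also for $t=\pm2\pi ix$ with $x>0$. This gives the classical, absolutely convergent integrals
\begin{equation}\label{eq:cos}
2\cos2\pi x=\frac1{2\pi i}\int_{\cC_1}\gamma_+(z)x^{-z}\,dz,\qquad
2\sin2\pi x=\frac1{2\pi i}\int_{\cC_1}\gamma_-(z)x^{-z}\,dz .
\end{equation}
Let $f(t)=\frac1{2\pi i}\int_{(0)}F(z)t^{z-1}dz$ for $t>0$. Moving the line shows that $f(t)\ll_{F,b} t^{b-1}$ for every $b<1$. Hence $\int_0^\infty f(t)t^{-z}dt$ converges absolutely for $\re z<1$, and it equals $F(z)$ by Mellin inversion. We may replace $\cC$ by $\cC_1$ in the definition of $\Psi$, and then \eqref{eq:cos} and Fubini's theorem give
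\[
\Psi(x)=\int_0^\infty f(t)\,2\cos(2\pi xt)\,dt .
\]
The right-hand side is continuous on $\mathbb R$. By the addition formula,
\[
\Psi(x-y)+\Psi(x+y)=\int_0^\infty f(t)\cdot2\cos(2\pi xt)\cdot2\cos(2\pi yt)\,dt,
\]
and $\Psi(x-y)-\Psi(x+y)$ is the same integral with two sines. Inserting \eqref{eq:cos} twice gives the asserted formula with $\cC_1$ in place of $\cC$. The rapid decay of $F$ allows us to move each contour to $\cC$ while the other variable is fixed, and the double integrals converge absolutely as in \eqref{eq:L1}.
\end{proof}

\subsection{A family of Euler products}
Let $\Omega$ be the set of $(s_1,s_2,z_1,z_2)\in\mathbb C^4$ with
\[
\re s_1,\ \re s_2\ge3\delta,\qquad -\delta\le\re z_1,\ \re z_2\le\tfrac12-\delta .
\]
By a \emph{weight} $\kappa$ we mean a collection of functions $\kappa_p(i,j)$ of two nonnegative integers, one for each prime, and we put $\kappa(m,n)=\prod_p\kappa_p(\ordp m,\ordp n)$. For a positive integer $c$, we call $\kappa$ \emph{$c$-admissible} if $\kappa_p(i,j)\ll1$ for all $p,i,j$ and if, for $p\nmid c$,
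\begin{equation}\label{eq:adm}
\begin{gathered}
\kappa_p(0,0)=1+O(p^{-1-\delta}),\\
\kappa_p(1,0)=1+O(|p^{z_1-\frac12}|),\qquad \kappa_p(0,1)=1+O(|p^{z_2-\frac12}|).
\end{gathered}
\end{equation}
Let $\iota_c$ be the weight whose factor at $p$ is $\ind{i=j=0}$ for $p\mid c$ and $1$ for $p\nmid c$. Thus $\iota_c(m,n)=\ind{(mn,c)=1}$. If $\kappa$ is $1$-admissible, then $\kappa\iota_c$ is $c$-admissible.

Write $\omega_p(i,j)=p^{z\min(i,j)-iz_1-jz_2}$, and define
\begin{align}
Z_p(A,B;\kappa)&=\sum_{u,v\ge0}\frac{\tau_A(p^u)\tau_B(p^v)}{p^{u(\frac12+s_1)+v(\frac12+s_2)}}\,(\omega_p\kappa_p)(u+h_p,\,v+k_p),\label{eq:Zp}\\
\cG_p(A,B;\kappa)&=Z_p(A,B;\kappa)\prod_{\alpha\in A}\big(1-p^{-\frac12-\alpha-s_1-z_1}\big)\prod_{\beta\in B}\big(1-p^{-\frac12-\beta-s_2-z_2}\big).\label{eq:Gp}
\end{align}
Both are linear in $\kappa_p$.

\begin{lemma}\label{lem:euler}
If $\kappa$ is $c$-admissible, then $\cG(A,B;\kappa):=\prod_p\cG_p(A,B;\kappa)$ converges absolutely and uniformly on $\Omega$, and
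\begin{equation}\label{eq:Gbound}
\cG(A,B;\kappa)\ll(chk)^\delta\,|h_0^{-z_1}k_0^{-z_2}| .
\end{equation}
At points of $\Omega$ with $\re s_1,\re s_2\ge2$ we have
\begin{multline}\label{eq:series}
\sum_{m,n\ge1}\frac{\tau_A(m)\tau_B(n)}{m^{\frac12+s_1}n^{\frac12+s_2}}\,\frac{(hm,kn)^z}{(hm)^{z_1}(kn)^{z_2}}\,\kappa(hm,kn)\\
=\cG(A,B;\kappa)\prod_{\alpha\in A}\zeta(\tfrac12+\alpha+s_1+z_1)\prod_{\beta\in B}\zeta(\tfrac12+\beta+s_2+z_2).
\end{multline}
If $\kappa$ is $1$-admissible and $f$ is multiplicative with $\sum_c|f(c)|c^\delta<\infty$, then
\begin{equation}\label{eq:csum}
\sum_{c\ge1}f(c)\,\cG(A,B;\kappa\iota_c)=\prod_p\cG_p(A,B;\kappa^*),
\end{equation}
where $\kappa_p^*(i,j)=\kappa_p(i,j)\big(1+\ind{i=j=0}\sum_{l\ge1}f(p^l)\big)$. All of this holds uniformly for shifts of modulus less than $\delta/2$, without the assumption \eqref{eq:torus}.
\end{lemma}

\begin{proof}
Increasing $i$ or $j$ by one multiplies $\omega_p(i,j)$ by one of $p^{\pm z_1}$, $p^{\pm z_2}$, and each of these has modulus at most $p^{1/2}$. The general term of \eqref{eq:Zp} is therefore $\ll|\omega_p(h_p,k_p)|p^{-2\delta(u+v)}$. Hence $\cG_p\ll|\omega_p(h_p,k_p)|$ for every $p$.

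Now let $p\nmid chk$. Since $\omega_p(u,v)$ equals $p^{-|u-v|z_1}$ or $p^{-|u-v|z_2}$, its modulus is at most $p^{\delta(u+v)}$. The terms with $u+v\ge2$ thus contribute $O(p^{-1-2\delta})$ to \eqref{eq:Zp}. Put $x=\tau_A(p)p^{-\frac12-s_1-z_1}+\tau_B(p)p^{-\frac12-s_2-z_2}$, so that $x\ll p^{-\frac12-\delta}$. By \eqref{eq:adm},
\[
\cG_p=\big(1+x+O(p^{-1-\delta})\big)\big(1-x+O(p^{-1-\delta})\big)=1+O(p^{-1-\delta}).
\]
This proves the convergence. It also proves \eqref{eq:Gbound}, because $\prod_p\omega_p(h_p,k_p)=h_0^{-z_1}k_0^{-z_2}$.

The series in \eqref{eq:series} converges absolutely and has the Euler product $\prod_pZ_p$, which gives \eqref{eq:series}. Finally, $\cG(\kappa\iota_c)=\prod_{p\mid c}\cG_p(\kappa\iota_p)\prod_{p\nmid c}\cG_p(\kappa)$, where we omit $A$ and $B$. The left-hand side of \eqref{eq:csum} converges absolutely by \eqref{eq:Gbound}, so it equals $\prod_p\big(\cG_p(\kappa)+\cG_p(\kappa\iota_p)\sum_{l\ge1}f(p^l)\big)$. By linearity, this is the right-hand side.
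\end{proof}

Our weights will depend holomorphically on their parameters, and by uniform convergence so will $\cG$.

\section{The one-swap terms predicted by the recipe}\label{sec:recipe}

Define
\[
\mathcal V=\mathcal V(s_1,s_2,z_1,z_2):=\tfrac12X^{s_1+s_2}\widetilde V(s_1)\widetilde V(s_2)\sX(1-z_1)\sX(1-z_2)\zeta(z)
\]
and
\[
\cT[F]:=\sum_{\substack{\alpha\in A\\ \beta\in B}}\frac{\Xi_{\alpha,\beta}}{(2\pi i)^2}\int_{(3\delta)}\int_{(3\delta)}\mathcal V\,F\,ds_2\,ds_1 .
\]
Inside $\cT$, and throughout this section, we substitute
\begin{equation}\label{eq:subst}
z_1=\tfrac12-\alpha-s_1,\qquad z_2=\tfrac12-\beta-s_2\qquad(\re s_1=\re s_2=3\delta).
\end{equation}
These points lie in $\Omega$. At them we have $1-7\delta\le\re z\le1-5\delta$ and $h_0^{-z_1}k_0^{-z_2}\ll Q^\varepsilon(h_0k_0)^{-1/2}$. By \eqref{eq:Xi} and the decay of $\widetilde V$,
\begin{equation}\label{eq:Tbound}
\cT[F]\ll Q^\varepsilon\sup\frac{|F|}{1+|z|}.
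\end{equation}

\begin{lemma}\label{lem:I1}
If neither $A$ nor $B$ has a repeated element, then
\[
\cI_1(h,k)=\cT\bigg[\sum_{q\ge1}W\Big(\frac qQ\Big)\,2\phi^\flat(q)\,q^{z-1}\prod_{p\mid q}(1-p^{-z})\cdot\cG(A',B';\iota_q)\bigg].
\]
\end{lemma}

\begin{proof}
If $(q,hk)>1$, then $\cG(A',B';\iota_q)=0$. Suppose that $(q,hk)=1$, and take $E=A'_{s_1}\cup\{-\beta-s_2\}$ and $F=B'_{s_2}\cup\{-\alpha-s_1\}$ in \eqref{eq:Y}. We open $\tau_E$ and $\tau_F$ as convolutions in \eqref{eq:yp}. For $p\nmid q$, this gives
\[
y_p=\sum_{u,v\ge0}\frac{\tau_{A'}(p^u)\tau_{B'}(p^v)}{p^{u(\frac12+s_1)+v(\frac12+s_2)}}\sum_{\substack{u',v'\ge0\\ i+u'=j+v'}}p^{-u'z_2-v'z_1},\qquad i=u+h_p,\quad j=v+k_p .
\]
The inner sum is geometric and equals $\omega_p(i,j)/(1-p^{-z})$. Hence $y_p(1-p^{-z})=Z_p(A',B';\iota_q)$ for $p\nmid q$. For $p\mid q$ we have $y_p=1=Z_p(A',B';\iota_q)$.

The numbers $1+\xi+\xi'$ in \eqref{eq:Y} are $z$ and, for $\alpha'\in A'$ and $\beta'\in B'$,
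\[
1+\alpha'-\alpha=\tfrac12+\alpha'+s_1+z_1,\quad 1+\beta'-\beta=\tfrac12+\beta'+s_2+z_2,\quad 1+\alpha'+\beta'+s_1+s_2 .
\]
Those of the last kind have real part greater than $1$, so their zeta-functions cancel against their Euler factors. Therefore
\[
Y_q(E,F)=\Xi_{\alpha,\beta}\,\zeta(z)\prod_{p\mid q}(1-p^{-z})\cdot\cG(A',B';\iota_q).
\]
Inserting this into the definition of $\cI_1(h,k)$ gives the lemma.
\end{proof}

We next carry out the sum over $q$. Define the weight $\sigma$ and the term $\cI_1^*$ by
\begin{gather}
\sigma_p(i,j)=\Big(1-\frac1p\Big)\Big(1+\ind{i=j=0}\,(1-p^{-z})\frac{p^2-p-1}{p^3}\Big),\label{eq:sigma}\\
\cI_1^*(h,k)=\cT\big[Q^{1+z}\widetilde W(1+z)\,\cG(A',B';\sigma)\big].\notag
\end{gather}

\begin{prop}\label{prop:I1}
We have $\langle\cI_1\rangle=\langle\cI_1^*\rangle+O(Q^{3/2+\varepsilon})$.
\end{prop}

\begin{proof}
By \eqref{eq:phiflat} and \eqref{eq:Gbound}, replacing $2\phi^\flat$ by $\phi^*$ changes the $q$-sum in Lemma~\ref{lem:I1} by $O(Q^{1+\varepsilon}(h_0k_0)^{-1/2})$. Let $f(q)=\phi^*(q)q^{-1-w}\prod_{p\mid q}(1-p^{-z})$. By Mellin inversion and \eqref{eq:csum}, the new sum equals
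\[
\frac1{2\pi i}\int_{(2)}Q^{w+z}\widetilde W(w+z)\zeta(w)\,\cG(A',B';\sigma^{(w)})\,dw,
\]
where
\[
\sigma^{(w)}_p(i,j)=(1-p^{-w})\Big(1+\ind{i=j=0}\sum_{l\ge1}f(p^l)\Big).
\]
For $\re w\ge\frac12+\delta$ we have $\sum_{l\ge1}f(p^l)=p^{-w}+O(p^{-1-\delta})$, so $\sigma^{(w)}$ is $1$-admissible. We move the line to $\re w=\frac12+\delta$. By \eqref{eq:Gbound}, the new integral is $\ll(1+|z|)Q^{3/2+\varepsilon}(h_0k_0)^{-1/2}$. The residue at $w=1$ is $Q^{1+z}\widetilde W(1+z)\cG(A',B';\sigma)$, since
\[
\sum_{l\ge1}\frac{\phi^*(p^l)}{p^{2l}}=\frac{p-2}{p^2}+\frac{p-1}{p^3}=\frac{p^2-p-1}{p^3}.
\]
The proposition now follows from \eqref{eq:Tbound} and \eqref{eq:avg}.
\end{proof}

\section{Initial setup and outline of the proof}\label{sec:setup}

We absorb the twists into the coefficients by setting
\[
a_m=\frac1{\sqrt m}\sum_{\substack{hn=m\\ h\le H}}\lambda_h\tau_A(n)V\Big(\frac nX\Big),\qquad
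b_m=\frac1{\sqrt m}\sum_{\substack{kn=m\\ k\le H}}\overline{\lambda_k}\tau_B(n)V\Big(\frac nX\Big).
\]
These are $\ll Q^\varepsilon m^{-1/2}$ and are supported on $m\ll N$. For a kernel $K(m,n)$, put
\[
\cB_c(K):=\sum_{(mn,c)=1}a_mb_nK(m,n).
\]
If $K\ll Q^\varepsilon$ on the support of $a_mb_n$, then $\cB_c(K)\ll Q^\varepsilon N$. For $D>0$, define
\begin{align*}
K_D(m,n)&=\sum_{d\ge1}W\Big(\frac dD\Big)\sum_{\substack{\psi\bmod d\\ \psi\text{ even},\ \psi\ne\psi_0}}\psi(m)\overline\psi(n),\\
\Delta_D(m,n)&=\frac{\ind{m=n}}2\sum_{(d,m)=1}\phi(d)W\Big(\frac dD\Big).
\end{align*}
For $q>1$ we have
\[
\sideset{}{^\flat}\sum_{\chi\bmod q}\chi(m)\overline\chi(n)=\sum_{\substack{cd=q\\ (c,mn)=1}}\mu(c)\sum_{\substack{\psi\bmod d\\ \psi\text{ even},\ \psi\ne\psi_0}}\psi(m)\overline\psi(n).
\]
Indeed, both sides vanish if $(q,mn)>1$. Otherwise this is M\"obius inversion, and the omitted principal characters would contribute $\sum_{c\mid q}\mu(c)=0$. Since $W(1/Q)=0$ for large $Q$, it follows that
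\begin{equation}\label{eq:split}
\langle\mathcal S\rangle=\sum_{c\ge1}\mu(c)\cB_c(K_{Q/c})=\mathcal D+\mathcal L+\cU,
\end{equation}
where
\begin{gather*}
\mathcal D=\sum_{c\le C}\mu(c)\cB_c(\Delta_{Q/c}),\qquad
\mathcal L=\sum_{c>C}\mu(c)\cB_c(K_{Q/c}),\\
\cU=\sum_{c\le C}\mu(c)\cB_c(K_{Q/c}-\Delta_{Q/c}).
\end{gather*}

The term $\mathcal D$ gives $\cI_0$. In $\mathcal L$ the moduli are small, and a direct estimate costs about $(Q/c)^2$ for each $c$. In $\cU$ we pass to the complementary modulus. The principal characters to the new modulus then give $\cI_1^*$, while the other characters cost about $N$ for each $c$. The two costs are equal at $c=C$.

\section{The diagonal terms \texorpdfstring{$\mathcal D$}{D}}\label{sec:D}

Trivially $\cB_c(\Delta_D)\ll Q^\varepsilon D^2$. Completing the sum over $c$ therefore gives
\[
\mathcal D=\frac12\sum_qW\Big(\frac qQ\Big)\phi^*(q)\sum_{(m,q)=1}a_mb_m+O\Big(\frac{Q^{2+\varepsilon}}C\Big).
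\]
The series $Y_q(A_{s_1},B_{s_2})$ in the definition of $\cI_0$ converges absolutely, so Mellin inversion gives
\begin{equation}\label{eq:I0}
\langle\cI_0\rangle=\sum_qW\Big(\frac qQ\Big)\phi^\flat(q)\sum_{(m,q)=1}a_mb_m .
\end{equation}
By \eqref{eq:phiflat} and \eqref{eq:sizes}, we conclude that
\begin{equation}\label{eq:D}
\mathcal D=\langle\cI_0\rangle+O(Q^{1+\varepsilon}\sqrt N).
\end{equation}

\section{The term \texorpdfstring{$\mathcal L$}{L}}\label{sec:L}

The following lemma is our only estimate for non-principal characters.

\begin{lemma}\label{lem:GLH}
Assume GLH. If $c,g,r\le Q^{10}$ are positive integers and $|\re z|\le\delta$, then
\[
\sum_{\substack{\psi\bmod r\\ \psi\ne\psi_0}}\bigg|\sum_{(m,c)=1}\frac{a_{gm}\psi(m)}{m^z}\bigg|^2\ll Q^\varepsilon(1+|z|)^\delta\,\frac{r+H}g .
\]
The same bound holds with $b_{gm}$ in place of $a_{gm}$.
\end{lemma}

\begin{proof}
We sort the factorizations $hn=gm$ according to $g_1=(h,g)$. If $g=g_1g_2$, then $(h/g_1,g_2)=1$ and $g_2\mid n$. The sum over $m$ thus equals
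\begin{equation}\label{eq:factor}
\frac1{\sqrt g}\sum_{g_1g_2=g}\Bigg(\sum_{\substack{h\le H/g_1\\ (h,cg_2)=1}}\frac{\lambda_{g_1h}\psi(h)}{h^{\frac12+z}}\Bigg)\Bigg(\sum_{(n,c)=1}\frac{\tau_A(g_2n)\psi(n)}{n^{\frac12+z}}V\Big(\frac{g_2n}X\Big)\Bigg).
\end{equation}
The series $\Lambda(s)=\sum_{(n,c)=1}\tau_A(g_2n)\psi(n)n^{-s}$ is $\prod_{\alpha\in A}L(s+\alpha,\psi)$ times a product over the primes $p\mid cg_2$. For $\re s\ge\frac12$, the factor at $p$ is holomorphic and $\ll p^{\delta\ordp g_2}$, so this product is $\ll Q^\varepsilon$. Since $\psi\ne\psi_0$, the $L$-functions are entire. By Mellin inversion and GLH, the sum over $n$ in \eqref{eq:factor} is
\[
\frac1{2\pi i}\int_{(2\delta)}\widetilde V(s)\Big(\frac X{g_2}\Big)^s\Lambda(\tfrac12+z+s)\,ds\ll Q^\varepsilon(1+|z|)^{\delta/2}.
\]
For any complex numbers $x_h$, orthogonality and Cauchy's inequality in each residue class give
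\[
\sum_{\psi\bmod r}\Big|\sum_{h\le H}x_h\psi(h)\Big|^2\le(r+H)\sum_{h\le H}|x_h|^2 .
\]
For the sum over $h$ in \eqref{eq:factor}, the right-hand side is $\ll Q^\varepsilon(r+H)$. The lemma follows, because $g$ has $O(Q^\varepsilon)$ divisors.
\end{proof}

The kernel $K_{Q/c}$ involves only moduli $d\ll Q/c$, and in particular it vanishes unless $c\ll Q$. Cauchy's inequality and Lemma~\ref{lem:GLH}, with $g=1$ and $z=0$, give
\begin{equation}\label{eq:L}
\mathcal L\ll Q^\varepsilon\sum_{C<c\ll Q}\ \sum_{d\ll Q/c}(d+H)\ll Q^\varepsilon\Big(\frac{Q^2}C+QH\Big)\ll Q^{1+\varepsilon}\sqrt N .
\end{equation}

\section{The term \texorpdfstring{$\cU$}{U}: switching to the complementary modulus}\label{sec:switch}

Let $\Phi(x)=|x|W(|x|)$, with $\Phi(0)=0$. This function is even, smooth, compactly supported, and zero near the origin. For $x\ne0$ and any real $b$,
\begin{equation}\label{eq:Phi}
\Phi(x)=\frac1{2\pi i}\int_{(b)}\widetilde W(1+z)|x|^{-z}\,dz .
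\end{equation}
For $\re z<1$, define the weight $\rho$ by
\begin{equation}\label{eq:rho}
\rho_p(i,j)=\begin{cases}1-p^{z-1}&\text{if }i\ne j,\\[4pt]
1+\dfrac{p^z-p}{p(p-1)}&\text{if }i=j>0,\\[10pt]
1+\dfrac{p^z-1}{p(p-1)}&\text{if }i=j=0.\end{cases}
\end{equation}
It is $1$-admissible on $\Omega$, because $p^{z-1}=p^{z_1-\frac12}p^{z_2-\frac12}$. For fixed $m$ and $n$, the product $\rho(m,n)$ is holomorphic for $\re z<1$ and bounded in closed vertical strips. At $z=0$ it equals $\phi(mn)/(mn)$.

\begin{prop}\label{prop:switch}
Let $1\le D\le Q$ and $m,n\ll N$. Write $g=(m,n)$, $m=gm_0$, and $n=gn_0$. Then
\[
K_D(m,n)-\Delta_D(m,n)=P_D(m,n)+R_D(m,n)+O(Q^\varepsilon),
\]
where
\begin{align*}
P_D(m,n)&=\frac1{2(2\pi i)^2}\int_{\cC}\int_{\cC}D^{1+z}\widetilde W(1+z)\zeta(z)\sX(1-z_1)\sX(1-z_2)\frac{\rho(m,n)}{m_0^{z_1}n_0^{z_2}}\,dz_2\,dz_1,\\
R_D(m,n)&=\frac D2\sum_{e\le N^2}\sum_{\ell\ge1}\frac{\mu(e)(e,g)}{e\,\phi(e\ell)}\sum_{\substack{\psi\bmod e\ell\\ \psi\ne\psi_0}}\psi(m_0)\overline\psi(n_0)\\
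&\hspace{1.2in}\times\bigg\{\Phi\Big(\frac{m_0-n_0}{\ell D}\Big)+\psi(-1)\Phi\Big(\frac{m_0+n_0}{\ell D}\Big)\bigg\}.
\end{align*}
\end{prop}

\begin{proof}
Put $J=D\widetilde W(1)\phi(mn)/(mn)$. The principal characters omitted from $K_D(m,n)$ would contribute
\[
\sum_{(d,mn)=1}W\Big(\frac dD\Big)=\sum_{f\mid mn}\mu(f)\Big(\frac Df\widetilde W(1)+O(1)\Big)=J+O(Q^\varepsilon).
\]
Every divisor of $m_0\pm n_0$ is coprime to $m_0n_0$. Orthogonality therefore gives
\[
K_D(m,n)=\frac12\sum_\pm\sum_{\substack{d\mid m_0\pm n_0\\ (d,g)=1}}\phi(d)W\Big(\frac dD\Big)-J+O(Q^\varepsilon).
\]
The part with $m_0\pm n_0=0$ is $\Delta_D(m,n)$. In the rest, we insert the identity
\[
\phi(d)\ind{(d,g)=1}=d\prod_{p\mid d}\Big(1-\frac{(p,g)}p\Big)=d\sum_{e\mid d}\frac{\mu(e)(e,g)}e
\]
and replace $d$ by the complementary modulus $\ell=|m_0\pm n_0|/d$. We find that
\begin{equation}\label{eq:switched}
(K_D-\Delta_D)(m,n)=\frac D2\sum_\pm\sum_{\substack{e\le N^2,\ \ell\ge1\\ e\ell\mid m_0\pm n_0}}\frac{\mu(e)(e,g)}e\,\Phi\Big(\frac{m_0\pm n_0}{\ell D}\Big)-J+O(Q^\varepsilon).
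\end{equation}
Since $\Phi(0)=0$, the case $m_0\pm n_0=0$ need not be excluded here. Every nonzero term has $e\ell\ll N$, so the condition $e\le N^2$ removes nothing.

We detect the divisibility in \eqref{eq:switched} by $\phi(e\ell)^{-1}\sum_{\psi\bmod e\ell}\psi(m_0)\overline\psi(\mp n_0)$. The non-principal characters give $R_D(m,n)$. In the contribution of the principal characters we drop the condition $e\le N^2$, at a cost of
\[
\ll Dg\sum_{e>N^2}\frac1{e\phi(e)}\sum_{\ell\ll N}\frac1{\phi(\ell)}\ll Q^\varepsilon .
\]
It remains to prove that $\frac12\sum_\pm\big(\Psi_0(m_0\pm n_0)-J\big)=P_D(m,n)$, where
\[
\Psi_0(x)=D\sum_{(e\ell,\,m_0n_0)=1}\frac{\mu(e)(e,g)}{e\,\phi(e\ell)}\Phi\Big(\frac x{\ell D}\Big).
\]

For $\re z<0$ we have
\begin{equation}\label{eq:elsum}
\sum_{(e\ell,\,m_0n_0)=1}\frac{\mu(e)(e,g)\,\ell^z}{e\,\phi(e\ell)}=\zeta(1-z)\rho(m,n).
\end{equation}
To see this, put $y=p^{z-1}$. The Euler factor of the left-hand side is $1$ if $p\mid m_0n_0$, and otherwise it is
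\[
1+\frac{py}{(p-1)(1-y)}-\frac{(p,g)}{p(p-1)(1-y)}=\frac1{1-y}\Big(1+\frac{p^z-(p,g)}{p(p-1)}\Big).
\]
Now let $x\ne0$. We insert \eqref{eq:Phi}, with $b=-\delta$, into $\Psi_0(x)$, apply \eqref{eq:elsum}, and move the contour to $\cC$. We cross only the pole at $z=0$, where the residue is $-J$. Thus
\[
\Psi_0(x)-J=\frac1{2\pi i}\int_{\cC}D^{1+z}\widetilde W(1+z)\zeta(1-z)\rho(m,n)|x|^{-z}\,dz .
\]
The left-hand side is constant near $x=0$, and $\zeta(1-z)=\sX(1-z)\zeta(z)$. Hence $\Psi_0-J$ is, on all of $\mathbb R$, the function $\Psi$ of Lemma~\ref{lem:sep} for $F(z)=D^{1+z}\widetilde W(1+z)\zeta(z)\rho(m,n)$. That lemma, with the upper sign, gives the required identity.
\end{proof}

By Proposition~\ref{prop:switch} and \eqref{eq:sizes}, we have
\begin{equation}\label{eq:U}
\cU=\cU^0+\cU^r+O(Q^{1+\varepsilon}\sqrt N),
\end{equation}
where
\[
\cU^0=\sum_{c\le C}\mu(c)\cB_c(P_{Q/c}),\qquad \cU^r=\sum_{c\le C}\mu(c)\cB_c(R_{Q/c}).
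\]

\section{The term \texorpdfstring{$\cU^0$}{U0}: recovering the one-swap terms}\label{sec:U0}

\subsection{Moving the contours}
For every $c\ge1$, put
\[
\mathcal M_c(h,k):=\cT\big[(Q/c)^{1+z}\widetilde W(1+z)\,\cG(A,B;\rho\iota_c)\big].
\]
By \eqref{eq:Gbound}, \eqref{eq:Tbound}, and \eqref{eq:avg},
\begin{equation}\label{eq:Mbound}
\langle\mathcal M_c\rangle\ll Q^{2+\varepsilon}c^{-2+8\delta}.
\end{equation}

\begin{prop}\label{prop:principal}
Assume GLH. If $c\le C$ and $D=Q/c$, then
\[
\cB_c(P_D)=\langle\mathcal M_c\rangle+O\big(Q^\varepsilon(DH+D^{3/2}H^{1/2})\big).
\]
\end{prop}

\begin{proof}
We insert the definitions of $a_m$, $b_n$, and $P_D$, apply Mellin inversion to both factors $V$, and use \eqref{eq:series}. This gives $\cB_c(P_D)=\langle\mathcal P\rangle$, where
\begin{multline*}
\mathcal P(h,k)=\frac1{(2\pi i)^4}\int_{\cC}\int_{\cC}\int_{(2)}\int_{(2)}\mathcal V\,D^{1+z}\widetilde W(1+z)\,\cG(A,B;\rho\iota_c)\\
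\times\prod_{\alpha\in A}\zeta(\tfrac12+\alpha+s_1+z_1)\prod_{\beta\in B}\zeta(\tfrac12+\beta+s_2+z_2)\,ds_2\,ds_1\,dz_2\,dz_1 .
\end{multline*}
Here the four variables are independent. For fixed $z_1,z_2\in\cC$, we move the $s_1$- and $s_2$-lines to real part $3\delta$. We stay in $\Omega$ and cross only the simple poles $s_1=\frac12-\alpha-z_1$ and $s_2=\frac12-\beta-z_2$, for $\alpha\in A$ and $\beta\in B$. Three kinds of terms result.

\emph{No residue is taken.} The arguments of the zeta-functions in the two products have real part between $\frac12$ and $\frac12+5\delta$. By GLH, their product is
\[
\ll\big((1+|s_1|)(1+|s_2|)(1+|z_1|)(1+|z_2|)\big)^{\delta/2}.
\]
Also $\zeta(z)\widetilde W(1+z)\ll(1+|z|^2)^{-1}$. By \eqref{eq:Gbound} and \eqref{eq:L1}, this term is $\ll Q^\varepsilon D$.

\emph{One residue is taken,} say at $s_1=\frac12-\alpha-z_1$. The factor $\widetilde V(\frac12-\alpha-z_1)\widetilde V(s_2)\widetilde W(1+z)$ now makes the integrand decay rapidly in all three remaining variables. We move $z_1$ from $\cC$ to the right, as far as the line on which $\re s_1=3\delta$. We stay in $\Omega$, and we cross no poles: those of $\sX(1-z_1)$ lie to the left of $\cC$, and $\re z<1$ throughout. On the new line, $|D^{1+z}|\le D^{3/2}$ and $X^{s_1+s_2}\ll Q^\varepsilon$, while \eqref{eq:Gbound} gives $\cG\ll Q^\varepsilon h_0^{-1/2}$. The product of the factors $\zeta(1+\alpha'-\alpha)$ is $\ll Q^\varepsilon$ by \eqref{eq:torus}. This term is therefore $\ll Q^\varepsilon D^{3/2}h_0^{-1/2}$. In the same way, a residue in $s_2$ alone contributes $O(Q^\varepsilon D^{3/2}k_0^{-1/2})$.

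\emph{Both residues are taken.} The remaining zeta-functions from the two products give $\Xi_{\alpha,\beta}$. As in the previous case, we move $z_1$ and $z_2$ to the lines on which $\re s_1=\re s_2=3\delta$, and we cross no poles. We then take $s_1$ and $s_2$ as the variables of integration. The relation between the variables is \eqref{eq:subst}, so these terms add up to exactly $\mathcal M_c(h,k)$.

The proposition follows on applying \eqref{eq:avg} to the terms of the first two kinds.
\end{proof}

\subsection{Matching the integrands}

\begin{lemma}\label{lem:match}
Let $\alpha\in A$ and $\beta\in B$. At the points \eqref{eq:subst} we have
\[
\sum_{c\ge1}\frac{\mu(c)}{c^{1+z}}\,\cG(A,B;\rho\iota_c)=\cG(A',B';\sigma).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:csum}, the left-hand side is $\prod_p\cG_p(A,B;\rho^*)$, where $\rho_p^*$ agrees with $\rho_p$ except that $\rho^*_p(0,0)=(1-p^{-1-z})\rho_p(0,0)$. Fix $p$ and put $y=p^{z-1}$. Let $\rho^\circ(i,j)=1-y$ for $i\ne j$, and let $\rho^\circ(i,i)=1-\frac{1-y}{p-1}$ for all $i\ge0$. Then $\rho^*_p=\rho^\circ$ away from $(0,0)$, and
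\begin{equation}\label{eq:corner}
\rho_p^*(0,0)-\rho^\circ(0,0)=\frac1p-\frac{p^2-p-1+p^z}{p^{2+z}(p-1)}=(1-p^{-z})\frac{p^2-p-1}{p^2(p-1)}.
\end{equation}

In \eqref{eq:Zp}, we write $\tau_A=\tau_{A'}*\tau_{\{\alpha\}}$ and $\tau_B=\tau_{B'}*\tau_{\{\beta\}}$. By \eqref{eq:subst},
\[
p^{-\frac12-\alpha-s_1-z_1}=p^{-\frac12-\beta-s_2-z_2}=p^{-1}.
\]
The equality $\cG_p(A,B;\rho^*)=\cG_p(A',B';\sigma)$ will therefore follow term by term from \eqref{eq:Zp} and \eqref{eq:Gp} once we show that, for all $i,j\ge0$,
\begin{equation}\label{eq:local}
\Big(1-\frac1p\Big)^2\sum_{u,v\ge0}\frac{p^{z\min(i+u,\,j+v)}}{p^{u+v}}\rho_p^*(i+u,j+v)=p^{z\min(i,j)}\sigma_p(i,j).
\end{equation}
This identity no longer involves $A$ or $B$.

By symmetry, we may suppose that $i\le j$. Fix $v$ and let $t=j+v-i\ge0$. Splitting the sum over $u$ into the ranges $u<t$, $u=t$, and $u>t$, we obtain
\begin{equation}\label{eq:telescope}
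\begin{split}
&\sum_{u\ge0}\frac{p^{z\min(i+u,\,j+v)}}{p^u}\rho^\circ(i+u,j+v)\\
&\qquad=p^{zi}\bigg\{(1-y^t)+y^t\Big(1-\frac{1-y}{p-1}\Big)+y^t\,\frac{1-y}{p-1}\bigg\}=p^{zi}.
\end{split}
\end{equation}
Summing over $v$, we see that $\rho^\circ$ contributes $(1-\frac1p)p^{zi}$ to the left-hand side of \eqref{eq:local}. The correction \eqref{eq:corner} enters only when $i=j=u=v=0$, and then it contributes $(1-\frac1p)(1-p^{-z})(p^2-p-1)/p^3$. These are the two terms in \eqref{eq:sigma}, so \eqref{eq:local} holds.
\end{proof}

Lemma~\ref{lem:match} shows that $\sum_{c\ge1}\mu(c)\mathcal M_c(h,k)=\cI_1^*(h,k)$; the sum may be taken inside the integrals by \eqref{eq:Gbound}. We sum Proposition~\ref{prop:principal} over $c\le C$ and complete the main term by \eqref{eq:Mbound}. In view of \eqref{eq:sizes}, the result is
\begin{equation}\label{eq:U0}
\cU^0-\langle\cI_1^*\rangle\ll Q^\varepsilon\Big(QH+Q^{3/2}H^{1/2}+\frac{Q^2}C\Big)\ll Q^{1+\varepsilon}\sqrt N .
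\end{equation}

\section{The error term \texorpdfstring{$\cU^r$}{Ur}}\label{sec:Ur}

Let $c\le C$ and $D=Q/c$. By the support of $\Phi$, we may restrict $\ell$ in $R_D(m,n)$ to a range $\ell\ll N/D$ that does not depend on $m$ or $n$. By \eqref{eq:Phi}, Lemma~\ref{lem:sep} applies to $\Psi=\Phi$ with $F(z)=\widetilde W(1+z)\sX(z)$. The expression in braces in $R_D(m,n)$ therefore equals
\[
\frac1{(2\pi i)^2}\int_{\cC}\int_{\cC}\widetilde W(1+z)\sX(z)\gamma_\pm(z_1)\gamma_\pm(z_2)\frac{(\ell D)^z}{m_0^{z_1}n_0^{z_2}}\,dz_2\,dz_1,
\]
where $\pm$ is the sign of $\psi(-1)$. Here $(\ell D)^z\ll Q^\varepsilon$.

In $\cB_c(R_D)$, fix $e$, $\ell$, $\psi$, $z_1$, $z_2$, and the value of $g=(m,n)$, which is coprime to $c$. After we remove the condition $(m_0,n_0)=1$ by M\"obius inversion, the sum over $m_0$ and $n_0$ becomes
\[
\sum_{(f,ce\ell)=1}\frac{\mu(f)}{f^z}\Bigg(\sum_{(m,c)=1}\frac{a_{fgm}\psi(m)}{m^{z_1}}\Bigg)\Bigg(\sum_{(n,c)=1}\frac{b_{fgn}\overline\psi(n)}{n^{z_2}}\Bigg).
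\]
Only terms with $fg\ll N$ occur, so $f^{-z}\ll Q^\varepsilon$. We sum over $\psi$ by Cauchy's inequality and Lemma~\ref{lem:GLH}, which applies since $e\ell\ll Q^6$. We then integrate by \eqref{eq:L1}. This gives
\[
\cB_c(R_D)\ll Q^\varepsilon D\sum_{f,g\ll N}\ \sum_{e\le N^2}\frac{(e,g)}{efg}\sum_{\ell\ll N/D}\frac{e\ell+H}{\phi(e\ell)}\ll Q^\varepsilon(N+DH),
\]
where we used $\phi(e\ell)\gg e\ell Q^{-\varepsilon}$ and $\sum_{e,g\le x}(e,g)/(eg)\ll(\log x)^3$. Now $DH\le QH\le N$. Summing over $c\le C$, we conclude that
\begin{equation}\label{eq:Ur}
\cU^r\ll Q^\varepsilon CN=Q^{1+\varepsilon}\sqrt N .
\end{equation}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:finish}

From \eqref{eq:split}, \eqref{eq:D}, \eqref{eq:L}, \eqref{eq:U}, \eqref{eq:U0}, \eqref{eq:Ur}, and Proposition~\ref{prop:I1}, we obtain
\begin{equation}\label{eq:final}
\langle\mathcal E\rangle\ll Q^{1+\varepsilon}\sqrt N=Q^{1+\frac\vartheta2+\frac\eta2+\varepsilon},
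\end{equation}
uniformly for shifts satisfying \eqref{eq:torus}. It remains to remove that assumption.

We claim that $\langle\mathcal E\rangle$ is holomorphic in the polydisc on which all shifts have modulus less than $\delta/2$. This is clear for $\langle\mathcal S\rangle$ and, by \eqref{eq:I0}, for $\langle\cI_0\rangle$, since both are finite sums. The integrals in Lemma~\ref{lem:I1} are holomorphic in the shifts by Lemma~\ref{lem:euler}. The only singularities of the terms of $\cI_1(h,k)$ are thus the simple poles of the zeta-functions in $\Xi_{\alpha,\beta}$, and so
\[
\cI_1(h,k)\prod_{i<j}(\alpha_i-\alpha_j)\prod_{i<j}(\beta_i-\beta_j)
\]
extends holomorphically to the polydisc. Since $\cI_1(h,k)$ is symmetric in the $\alpha_i$ and in the $\beta_i$, this function is alternating in each set of variables. It therefore vanishes on every hyperplane $\alpha_i=\alpha_j$ or $\beta_i=\beta_j$, and so it is divisible by both products. Hence $\cI_1(h,k)$ extends holomorphically to the polydisc. This proves the claim, and it justifies the definition of $\cI_1(h,k)$ for repeated shifts.

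We now apply the maximum modulus principle in each shift in turn. It extends \eqref{eq:final} from the torus \eqref{eq:torus} to all shifts of modulus at most $C_0/\log Q$. Taking $\delta$ small in terms of $\epsilon$, we obtain Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{CFKRS05}

\bibitem[BT22]{BTB} S. Baluyot and C. L. Turnage-Butterbaugh, Twisted $2k$th moments of primitive Dirichlet $L$-functions: beyond the diagonal, arXiv:2205.00641 (2022).

\bibitem[CL14]{CL} V. Chandee and X. Li, The eighth moment of Dirichlet $L$-functions, \emph{Adv. Math.} 259 (2014), 339--375.

\bibitem[CLMR24]{CLMR} V. Chandee, X. Li, K. Matom\"aki, and M. Radziwi{\l}{\l}, The sixth moment of Dirichlet $L$-functions at the central point, arXiv:2409.01457 (2024).

\bibitem[CFKRS05]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein, and N. C. Snaith, Integral moments of $L$-functions, \emph{Proc. London Math. Soc.} (3) 91 (2005), 33--104.

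\bibitem[CF22]{CF} J. B. Conrey and A. Fazzari, Averages of long Dirichlet polynomials with modular coefficients, arXiv:2207.12989 (2022).

\bibitem[CIS11]{ALS} J. B. Conrey, H. Iwaniec, and K. Soundararajan, Asymptotic large sieve, arXiv:1105.1176 (2011).

\bibitem[CIS12]{CIS6} J. B. Conrey, H. Iwaniec, and K. Soundararajan, The sixth power moment of Dirichlet $L$-functions, \emph{Geom. Funct. Anal.} 22 (2012), 1257--1288.

\bibitem[CIS19]{CIS} J. B. Conrey, H. Iwaniec, and K. Soundararajan, The mean square of the product of a Dirichlet $L$-function and a Dirichlet polynomial, \emph{Funct. Approx. Comment. Math.} 61 (2019), 147--177.

\bibitem[CK15]{CK3} J. B. Conrey and J. P. Keating, Moments of zeta and correlations of divisor-sums: III, \emph{Indag. Math.} 26 (2015), 736--747.

\bibitem[CKLT26]{CKLT} J. B. Conrey, C.-H. Kwan, Y. Lin, and C. L. Turnage-Butterbaugh, Critical zeros and unconditional mean value theorems for twisted $\mathrm{PGL}(2)$ and $\mathrm{PGL}(3)$ $L$-functions, arXiv:2607.00282 (2026).

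\bibitem[HN22]{HN} A. Hamieh and N. Ng, Mean values of long Dirichlet polynomials with higher divisor coefficients, \emph{Adv. Math.} 410 (2022), 108759.

\bibitem[HL18]{HL} G. H. Hardy and J. E. Littlewood, Contributions to the theory of the Riemann zeta-function and the theory of the distribution of primes, \emph{Acta Math.} 41 (1918), 119--196.

\bibitem[Hoo75]{Hooley} C. Hooley, On the Barban--Davenport--Halberstam theorem. I, \emph{J. Reine Angew. Math.} 274/275 (1975), 206--223.

\bibitem[Ing26]{Ingham} A. E. Ingham, Mean-value theorems in the theory of the Riemann zeta-function, \emph{Proc. London Math. Soc.} (2) 27 (1926), 273--300.

\bibitem[KS00]{KS} J. P. Keating and N. C. Snaith, Random matrix theory and $\zeta(1/2+it)$, \emph{Comm. Math. Phys.} 214 (2000), 57--89.

\end{thebibliography}

\end{document}
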